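\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Hypersurfaces carrying a prescribed\\ geodesic foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which one-dimensional foliations of compact manifolds consist of geodesics of a hypersurface. Suppose that the leaves of a foliation of $M^n$ are geodesics of some metric. We prove that every immersion of $M^n$ into a Riemannian manifold of dimension $n+1$ that strictly shortens the leaves is a uniform limit of $C^\infty$ immersions for which the leaves are geodesics, with the same arc length and the same orthogonal distribution. In particular, every Reeb flow on a closed three-manifold is a geodesic foliation of a hypersurface of $\R^4$. We also answer a question of Dajczer and Tojeiro on totally geodesic foliations of codimension one with complete leaves on hypersurfaces of hyperbolic space.
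\end{abstract}

The papers \cite{drt} and \cite{dt} ask which hypersurfaces of a space form are foliated by totally geodesic submanifolds. They answer the question for foliations of codimension one on hypersurfaces of dimension $n\geq 3$, and the solutions turn out to be very special. Away from the points where the curvature is that of the ambient space, they are made of ruled hypersurfaces, partial tubes over curves, cylinders and cones over surfaces, and hypersurfaces of rank two whose Gauss image is a surface of type $D$.

This rigidity comes from the Gauss equation, which restricts the shape operator as soon as the leaves have dimension two. It gives no information when the leaves are curves. That case includes the surfaces from which the cylinders and cones above are built, and it is not treated in either paper. Locally every hypersurface has many foliations by geodesics, so the question is global: which one-dimensional foliations occur?

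The intrinsic version of this question is classical. A one-dimensional foliation is \emph{geodesible} if its leaves are geodesics of some Riemannian metric. Oriented geodesible foliations of compact manifolds were characterized by Sullivan \cite{su}; see also Gluck \cite{gl}. They include all Reeb flows and all suspensions of diffeomorphisms.

Our main result is that the extrinsic problem has the same answer. \emph{On a compact manifold $M^n$ that can be immersed in $\R^{n+1}$, a one-dimensional foliation consists of geodesics of a smooth hypersurface $f\colon M^n\to\R^{n+1}$ if and only if it is geodesible.} Moreover, $f$ can be taken uniformly close to any given immersion, and the ambient space can be any Riemannian manifold. Consequently, every compact orientable hypersurface of odd dimension is a uniform limit of hypersurfaces foliated by geodesics.

These statements follow from Theorem \ref{main}, a $C^\infty$ version of the Nash--Kuiper theorem along a geodesic foliation. It solves the system
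$$
\ip{f_*X}{f_*Y}=g(X,Y)\quad\text{for all } Y\in TM,
$$
where $X$ is a unit geodesic field of a metric $g$. These are $n$ equations for only $n+1$ unknown functions. In codimension one, the theorem of Nash \cite{n1} and Kuiper \cite{ku} realizes all of $g$, but only by maps of class $C^1$. Smooth isometric immersions need higher codimension; see \cite{n2}, \cite{gr} and, for closed surfaces in $\R^4$, the recent preprint \cite{oa}. The partial isometries of \cite{da} and \cite{ddl} prescribe the metric on a distribution but not its orthogonal complement, so they do not control geodesics.

The proof begins by solving the system near a family of small transversals that meets every leaf, in such a way that the linearized system has a differential right inverse there. The rest of the metric is added by Kuiper's corrugations. Each corrugation produces an error that is not small in $C^1$. The main point is that this error can be carried along the geodesics to the transversals, where it arrives small in $C^\infty$ and is removed exactly. Keeping a reserve in which errors are absorbed is an idea of Nash \cite{n2}. The implicit function theorem and the inversion of underdetermined operators through their adjoints are due to Gromov \cite{gr}.

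In the last section we return to foliations of codimension one. It was left open in \cite{dt} which of the examples in hyperbolic space have complete leaves. We give a necessary and sufficient condition, by an elementary argument, together with examples of type $D$ that satisfy it.

\section{Preliminaries}

All objects are smooth. Throughout Sections 1--3, $M^n$ is a manifold without boundary, $n=d+1\geq 2$, and $W$ is a Riemannian manifold of dimension greater than $n$. The metric induced by an immersion $f\colon M\to W$ is denoted by $\gamma_f$.

We call an immersion a \emph{deformation} of $f$ if it is joined to $f$ by a compactly supported regular homotopy, and is a proper embedding whenever $f$ is one. Deformations are obtained by composing with a compactly supported isotopy of $M$, by passing to the graph of a uniformly small normal field with support in a fixed compact set, and by $C^1$-small changes on such a set.

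\subsection{Geodesic foliations}

Fix a metric $g$ on $M$ and a one-dimensional foliation $\F$ whose leaves are geodesics of $g$. Let $X$ be a local unit field tangent to $\F$ and put $\alpha=g(X,\cdot)$. The sign of $X$ will not matter, so $\F$ need not be orientable. A \emph{flow box} is a coordinate domain $D\times I$, with $D$ a disc in $\R^d$ and coordinates $(x,t)$, on which $X=\p_t$. Its \emph{plaques} are the segments $\{x\}\times I$ and its \emph{levels} are the discs $D\times\{t\}$.

For symmetric tensors we write $h\equiv h'$ if $h(X,\cdot)=h'(X,\cdot)$. With
$$
\D(f)=\gamma_f(X,\cdot),
$$
the equation to be solved is $\D(f)=\alpha$, that is, $\gamma_f\equiv g$.

If $X$ has unit length for a metric $G$, then the Lie derivative of $G(X,\cdot)$ along $X$ is $G(\nabla^G_XX,\cdot)$. Hence $X$ is geodesic for $G$ exactly when $G(X,\cdot)$ is invariant under its flow. This gives the following.

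\begin{proposition}\label{geod}
Let $G$ be a Riemannian metric.
\begin{itemize}
\item[(i)] If $G\equiv g$, then the leaves of $\F$ are geodesics of $G$.
\item[(ii)] If $X$ is a unit geodesic field of $G$ on a flow box, and $G(X,\cdot)=\alpha$ at the points of one level, then $G\equiv g$ on the box.
\end{itemize}
\end{proposition}

\subsection{The implicit function theorem}

Let $\mathcal A$ be a class of maps from a manifold $O$ to $W$ defined by an open condition on jets. A differential operator $\D$ is \emph{infinitesimally invertible} over $\mathcal A$ if its linearization at each $f\in\mathcal A$ has a right inverse that is a linear differential operator, of fixed order, whose coefficients are smooth functions of a finite jet of $f$.

For such an operator, the Main Theorem of \cite[\S 2.3.2]{gr} provides maps $\D_f^{-1}(w)$, defined and jointly continuous for $(f,w)$ near $\mathcal A\times\{0\}$ in the fine $C^\infty$ topology, such that
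$$
\D(\D_f^{-1}(w))=\D(f)+w\quad\text{and}\quad \D_f^{-1}(0)=f.
$$
Furthermore, the value of $\D^{-1}_f(w)$ at a point depends only on $f$ and $w$ in the unit ball about that point, for a metric on $O$ that can be fixed arbitrarily in advance. We use it in the following form.

\begin{proposition}\label{ift}
Let $\D$ be infinitesimally invertible over $\mathcal A$, let $f\in\mathcal A$ and let $C\subset O$ be compact. Suppose that $f_\lambda\to f$ in $C^\infty$ on compact sets, and that $w_\lambda\to0$ in $C^\infty$ with supports in $C$. Then, for large $\lambda$, there are maps $\tilde f_\lambda$, equal to $f_\lambda$ outside a prescribed compact neighborhood of $C$, such that $\D(\tilde f_\lambda)=\D(f_\lambda)+w_\lambda$ and $\tilde f_\lambda\to f$ in $C^\infty$ on compact sets.
\end{proposition}

Indeed, choose the metric on $O$ so that unit balls are small near $C$. Cut $f_\lambda$ off to $f$ far from $C$, apply the theorem, and use locality to restore $f_\lambda$ away from $C$.

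\subsection{Corrugations}

We need the corrugation of \cite{ku}, arranged so as to be a reparametrized normal graph.

\begin{proposition}\label{corr}
Let $f\colon M\to W$ be an immersion, let $\varphi$ be a function without critical points on a flow box, and let $a$ be a function with compact support $K$ in that box. For large $\lambda$ there are deformations $f_\lambda$ of $f$, equal to $f$ outside $K$ and converging uniformly to $f$, such that at each point $p$
\begin{equation}\label{eq:corr}
\gamma_{f_\lambda}=\gamma_f+a^2d\varphi^2+\lambda^{-1}E(p,\lambda\varphi(p),\lambda^{-1}),
\end{equation}
where $E$ is smooth and is $2\pi$-periodic in its second variable.
\end{proposition}

\begin{proof}
Let $\ell(r)$ be the mean value of $(1+r^2\cos^2\theta)^{1/2}$ over a period. We have $\ell(r)=1+r^2/4+O(r^4)$, and $\ell'(r)\neq0$ for $r\neq0$. Hence the relation $\ell(r)^2=1+b^2$, with $r$ and $b$ of the same sign, defines a diffeomorphism $r=r(b)$ of $\R$. Define $\vartheta(b,\theta)$ by
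$$
\int_0^\vartheta(1+r^2\cos^2s)^{1/2}\,ds=\ell(r)\,\theta .
$$
The functions $u_1=\vartheta-\theta$ and $u_2=r\sin\vartheta$ are periodic in $\theta$ and vanish for $b=0$. They satisfy
$$
1+\p_\theta u_1>0,\qquad (1+\p_\theta u_1)^2+(\p_\theta u_2)^2=1+b^2.
$$

Using the metric $\gamma_f$, put $\xi=\operatorname{grad}\varphi/|\operatorname{grad}\varphi|^2$ and $b=a/|\xi|$. Let $\nu$ be a unit normal field on the box. With $u_i$ evaluated at $(b(p),\lambda\varphi(p))$, set, in the coordinates of the box,
$$
q=\Psi_\lambda(p)=p+\lambda^{-1}u_1\xi(p),\qquad
f_\lambda(p)=\exp_{f(q)}\big(\lambda^{-1}u_2|\xi(p)|\,\nu(q)\big).
$$
The Jacobian of $\Psi_\lambda$ is $1+\p_\theta u_1+O(\lambda^{-1})>0$, and it stays positive if $u_1$ is multiplied by a number in $[0,1]$. So $\Psi_\lambda$ is a diffeomorphism isotopic to the identity. Since $f_\lambda\circ\Psi_\lambda^{-1}$ is a uniformly small normal graph over $f$, the map $f_\lambda$ is a deformation of $f$.

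The differential of $f_\lambda$ is a smooth function of $(p,\lambda\varphi,\lambda^{-1})$. When the last variable is zero, its value is
$$
df+d\varphi\otimes(\p_\theta u_1\,f_*\xi+\p_\theta u_2\,|\xi|\nu).
$$
As $\gamma_f(\xi,\cdot)=|\xi|^2d\varphi$, this linear map induces $\gamma_f+|\xi|^2b^2d\varphi^2$, which proves (\ref{eq:corr}).
\end{proof}

\section{Regular immersions}

Here we introduce a class of immersions over which $\D$ is infinitesimally invertible, and we show that it contains enough local solutions of $\D(f)=\alpha$. We work in a fixed flow box and write $\p_x=(\p_1,\dots,\p_d)$.

Let $f$ be an immersion whose second fundamental form satisfies $\eta=\II(X,X)\neq0$, and put $\tau_i=\ip{\II(X,\p_i)}{\eta}/|\eta|^2$. Consider a variation $f_*Z+\mu\eta/|\eta|^2$. Write $z_i=Z_i$ and $s=Z_t$ for the covariant components of $Z$. In terms of the Christoffel symbols of $\gamma_f$, the linearized equation with right-hand side $w$ reads
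\begin{equation}\label{eq:lin}
\begin{cases}
2\p_ts-2\Gamma^c_{tt}Z_c-2\mu=w(\p_t)\\
\p_tz_i+\p_is-2\Gamma^c_{ti}Z_c-2\mu\tau_i=w(\p_i).
\end{cases}
\end{equation}
The first equation determines $\mu$. Subtract $\tau_i$ times it from the second, and put $y=z-2s\tau$. The terms in $\p_ts$ cancel, and the left-hand side becomes
$$
R(y,s)=(\p_t+A)y+P_0s,\qquad P_0s=\p_xs+cs.
$$
The $d\times d$ matrix $A$ and the vector $c$ are smooth functions of a finite jet of $f$. It remains to invert $R$.

As in the rank condition of linear control theory \cite{sm}, define
$$
P_{k+1}=(\p_t+A)\circ P_k-P_k\circ\p_t .
$$
By induction, each $P_k$ is a first order operator from functions to $\R^d$-valued functions that involves no derivative in $t$. Let $P_k^*$ be its formal adjoint, and fix $m=5d(d+3)/2$.

We say that $f$ is \emph{regular} at $p$ if $\eta(p)\neq0$ and the linear map
\begin{equation}\label{eq:reg}
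(\zeta,\p_x\zeta,\p_x^2\zeta)(p)\longmapsto(P_k^*\zeta,\ \p_xP_k^*\zeta)_{0\leq k\leq m}(p)
\end{equation}
is injective on the $2$-jets in $x$ of $\R^d$-valued functions $\zeta$. This is an open condition on finite jets of $f$ and of the metric of $W$. It is understood with respect to the coordinates of the given box.

\begin{proposition}\label{inv}
The operator $\D$ is infinitesimally invertible over the regular immersions.
\end{proposition}

\begin{proof}
Define differential operators $S_k$ by
$$
S_0s=(0,s),\qquad S_{k+1}s=(P_ks,0)-S_k(\p_ts).
$$
Then $R\circ S_k=P_k$. Hence it suffices to find a differential right inverse of $Q(s_0,\dots,s_m)=\sum_kP_ks_k$.

If $J$ is the matrix of (\ref{eq:reg}), then $(J^tJ)^{-1}J^t$ is a left inverse of $J$ that depends smoothly on the jet of $f$. Its first $d$ rows give a first order operator $N$ with $N\circ Q^*=\mathrm{id}$. Taking formal adjoints, we obtain $Q\circ N^*=\mathrm{id}$.
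\end{proof}

\begin{lemma}\label{model}
There is a germ of hypersurface $z=u(x,t)$ at the origin of $\R^{n+1}$, with $u=O(t^2)$, whose parametrization by the unit speed geodesics leaving the points $(x,0,0)$ with velocity $\p_t$ is regular at the origin.
\end{lemma}

\begin{proof}
For any such parametrization the induced metric is $dt^2+\sum\gamma_{ij}dx^idx^j$. Write $\gamma=(\gamma_{ij})$ and $\gamma^{-1}=(\gamma^{ij})$. If $\eta\neq0$, then (\ref{eq:lin}) gives
$$
R(y,s)=\gamma\,\p_t(\gamma^{-1}y)+\p_xs+2\gamma\,\p_t(\gamma^{-1}\tau)\,s .
$$
Therefore $P_k=\gamma\big[(\p_t^k\gamma^{-1})\p_x+2\p_t^{k+1}(\gamma^{-1}\tau)\big]$. With $\xi=\gamma\zeta$ we obtain
$$
P_k^*\zeta=-\sum_{i,j}(\p_t^k\gamma^{ij})\,\p_i\xi_j+\sum_j(\p_t^kb_j)\,\xi_j,
\qquad
b_j=\sum_i\big(2\p_t(\gamma^{ij}\tau_i)-\p_i\gamma^{ij}\big).
$$

Suppose that, at the origin,
\begin{equation}\label{eq:span}
\operatorname{span}\{(\p_t^k\gamma^{-1},\p_t^kb):0\leq k\leq m\}=\operatorname{Sym}^2\R^d\oplus\R^d.
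\end{equation}
Then, near the origin, the functions $\xi_j$ and $e_{ij}=\p_i\xi_j+\p_j\xi_i$ are combinations of the $P_k^*\zeta$ with smooth coefficients. So their $1$-jets vanish whenever the right-hand side of (\ref{eq:reg}) does. Since
$$
2\p_i\p_j\xi_l=\p_ie_{jl}+\p_je_{il}-\p_le_{ij},
$$
the $2$-jet of $\xi$ then vanishes too. Thus (\ref{eq:span}) implies regularity.

To arrange (\ref{eq:span}), start with the cylinder $F^0(x,t)=(x,\sin t,1-\cos t)$. Let $T=\p_tF^0$ and $N=\p_tT$, so that $\p_tN=-T$. Put
$$
\sigma(x,t)=\sum_{i\leq j}x^ix^j\,t^{p_{ij}}+\sum_jx^j\,t^{q_j},
$$
where the exponents $p_{ij},q_j$ are the numbers $5,10,\dots,m$ in some order. The hypersurface $F^0+\e\sigma_{tt}N$ is locally a graph of the required form. Let $F^\e$ be its parametrization by geodesics, and write
$$
\p_\e F^\e|_{\e=0}=v+sT+\sigma_{tt}N,\qquad v\in\R^d.
$$
Differentiating the identity $\ip{\p_tF^\e}{dF^\e}=dt$ in $\e$ gives $\p_ts=\sigma_{tt}$ and $\p_tv=-\p_xs$. Both $s$ and $v$ vanish for $t=0$, so $s=\sigma_t$ and $v=-\p_x\sigma$. It follows that
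$$
\gamma^{-1}=I+2\e\,\p_x^2\sigma+O(\e^2),\qquad
\tau=\e\,\p_x(\sigma_t+\sigma_{ttt})+O(\e^2).
$$
As $\sigma$ is quadratic in $x$, we also get $b=2\e\,\p_x(\sigma_{tt}+\sigma_{tttt})+O(\e^2)$.

Let $E_{ij}$ be the elementary matrices and $\mathbf e_j$ the standard basis of $\R^d$. By the choice of exponents, the pair $(\p_t^k\gamma^{-1},\p_t^kb)$ at the origin equals, up to $O(\e^2)$,
$$
2\e\,p_{ij}!\,(E_{ij}+E_{ji},0)\ \text{ for }k=p_{ij},\qquad
2\e\,q_j!\,(0,\mathbf e_j)\ \text{ for }k=q_j-2 .
$$
Hence (\ref{eq:span}) holds for small $\e\neq0$.
\end{proof}

\begin{proposition}\label{local}
Let $f_0\colon M\to W$ be an immersion. Every point of $M$ lies in an arbitrarily small flow box $V=D\times I$ with the following properties. There are coordinates $(x,t,z)$ on $W$ in which $f_0(x,t)=(x,t,0)$. For each $t_0\in I$ there is a regular immersion $\hat f$, defined near $D\times\{t_0\}$, such that $\D(\hat f)=\alpha$ and
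\begin{equation}\label{eq:germ}
\hat f=f_0+(t-t_0)(Y-X)+O((t-t_0)^2),
\end{equation}
where $Y=Y(x)$ is tangent to $f_0(V)$ and $dt(Y)>0$.
\end{proposition}

\begin{proof}
Choose a flow box centered at the given point $p$ such that $\p_1,\dots,\p_d$ are $g$-orthogonal to $X$ and $\gamma_{f_0}$-orthonormal at $p$. Then $\alpha=dt+\sum\alpha_i(x)dx^i$ with $\alpha_i(0)=0$. Extend $(x,t)$ to coordinates $(x,t,z)$ on $W$ so that the vectors $\p_z$ are orthonormal and normal to $f_0$ at $p$. After a linear change $x'=x+tc$, $t'=\kappa t$, with $\kappa>0$, the coordinates $(x',t',z)$ are orthonormal at $f_0(p)$.

With $u$ as in Lemma \ref{model}, consider the submanifold
$$
z_1=\lambda^{-1}u\big(\lambda x',\lambda(t'-\kappa t_0)\big),\qquad z_j=0\ \text{ for } j>1 .
$$
It is tangent to $f_0$ along the level $t=t_0$. For small $(x,t_0)$, let $Y$ be the unit vector tangent to $f_0$ at $(x,t_0)$ with $\ip{Y}{\p_i}=\alpha_i(x)$ and $dt(Y)>0$. Let $t\mapsto\hat f_{\lambda,t_0}(x,t)$ be the geodesic of the submanifold with velocity $Y$ at time $t_0$. Then (\ref{eq:germ}) holds, and $\D(\hat f_{\lambda,t_0})=\alpha$ by Proposition \ref{geod}.

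Take $t_0=0$, and multiply the coordinates of $M$ and $W$ by $\lambda$ and the metric of $W$ by $\lambda^2$. This does not affect regularity, because it only multiplies each $P_k$ by a constant. As $\lambda\to\infty$, the rescaled metric converges in $C^\infty$ to the Euclidean one, the rescaled submanifold is fixed, and $\alpha_i(x/\lambda)\to0$. So the rescaled maps converge in $C^\infty$ to the parametrization in Lemma \ref{model}. Hence $\hat f_{\lambda,0}$ is regular at $p$ for some $\lambda$. For this $\lambda$, by continuity, $\hat f_{\lambda,t_0}$ is regular at $(x,t_0)$ for all $(x,t_0)$ near $p$.
\end{proof}

\section{The case of geodesic foliations}

We can now state the main result.

\begin{theorem}\label{main}
Let $(M^n,g)$, $n\geq2$, be a Riemannian manifold with a foliation $\F$ by geodesics, and let $W$ be a Riemannian manifold of dimension at least $n+1$. Let $f_0\colon M\to W$ be an immersion such that $|f_{0*}X|<1$ for every unit vector $X$ tangent to $\F$. Then every neighborhood of $f_0$ in the strong $C^0$ topology contains a $C^\infty$ immersion $f$, regularly homotopic to $f_0$, such that
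$$
\ip{f_*X}{f_*Y}=g(X,Y)\quad\text{for all } X\in T\F\text{ and } Y\in TM .
$$
In particular, the leaves of $\F$ are geodesics of the metric induced by $f$. If $f_0$ is a proper embedding, then $f$ can be chosen to be a proper embedding.
\end{theorem}

We need two lemmas. The first constructs the region in which errors will be absorbed.

\begin{lemma}\label{start}
Under the hypotheses of Theorem \ref{main}, there are a locally finite family of relatively compact flow boxes $V_i$, compact sets $K_i\subset V_i$ that cover $M$, an open set $\Omega$ and an immersion $f_1$ with the following properties.
\begin{itemize}
\item[(i)] Every plaque of $V_i$ that meets $K_i$ also meets $\Omega$.
\item[(ii)] The set $\Omega$ is a locally finite union of boxes with disjoint compact closures, and $f_1$ is regular on each of these closures.
\item[(iii)] We have $g\equiv\gamma_{f_1}+\rho^2h$, where $h$ is a symmetric tensor with $h(X,X)>0$ and $\rho$ is a function that vanishes near $\overline\Omega$.
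\end{itemize}
Moreover, $f_1$ is obtained from $f_0$ by a locally finite sequence of deformations, and it can be chosen in any strong $C^0$ neighborhood of $f_0$.
\end{lemma}

\begin{proof}
Choose a locally finite cover by boxes $V_i$ as in Proposition \ref{local}, with the sets $f_0(V_i)$ as small as the approximation requires. Choose compact sets $K_i\subset V_i$ that still cover $M$.

We first select disjoint transversals, as in \cite{bw}. Suppose that finitely many closed discs have been chosen in levels of $V_1,\dots,V_{i-1}$. Their union is compact and meets each plaque of $V_i$ in a discrete set. So each plaque of $V_i$ passes through the center of a small closed disc, contained in a level of $V_i$, that misses this union. The interiors of finitely many such discs meet all plaques through $K_i$, and a small change of their levels makes them disjoint.

We obtain a locally finite family of disjoint closed discs. Enclose them in open boxes with disjoint closures, each compactly contained in the corresponding $V_i$. These boxes will be treated one at a time. Let $C$ be one of the discs and let $B=D'\times(-r,r)$ be its box, with $t$ translated so that $C$ lies in the level $t=0$.

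\medskip
\noindent\emph{Inserting the local solution.} Take $\hat f$ and $Y$ from Proposition \ref{local} for this level. Let $\chi(x)$ and $\theta(s)$ be cut-off functions with values in $[0,1]$ and compact supports in $D'$ and $(-1,1)$, equal to $1$ near $C$ and near $0$, respectively. A logarithmic cut-off makes $\sup|s\theta'(s)|$ as small as we wish. In the coordinates $(x,t,z)$, set
$$
f'=f_0+\chi(x)\,\theta(t/\delta)\,(\hat f-f_0).
$$
By (\ref{eq:germ}), with $s=t/\delta$,
$$
\p_if'=\p_i+O(\delta),\qquad
\p_tf'=X+\chi\,(\theta(s)+s\theta'(s))\,(Y-X)+O(\delta),
$$
and the $z$-component of $f'$ is $O(\delta^2)$. Since $dt(Y)>0$, we can fix $\theta$ so that $dt(\p_tf')$ has a positive lower bound for all small $\delta$. This remains true if $\chi$ is multiplied by a number in $[0,1]$. Thus the $(x,t)$-component of $f'$ is a diffeomorphism isotopic to the identity, and $f'$ is a deformation of $f_0$.

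\medskip
\noindent\emph{Restoring shortness.} The speed $v=|\p_tf'|$ is bounded independently of $\delta$. It is less than $1$ outside the support $S$ of $\chi(x)\theta(t/\delta)$, and it equals $1$ on an open neighborhood $O\subset S$ of $C$ where $f'=\hat f$. Choose cut-off functions $\omega_1$ and $\omega$, with values in $[0,1]$ and compact supports in $B\cap\{|t|<2\delta\}$ and $O$, such that $\omega_1=1$ on $S$ and $\omega=1$ near $C$. For $0\leq\e\leq1$ put
$$
\omega_\e=\omega_1\,(1-(1-\e)\omega),\qquad v_\e=(1-\omega_\e)v+\omega_\e/2 .
$$
Then $0<v_\e\leq1$, with $v_\e<1$ everywhere if $\e>0$, and $v_0=v$ near $C$.

The integrals of $v-v_\e$ over $0\leq t\leq r$ and over $-r\leq t\leq0$ are $O(\delta)$. Make both vanish by adding to $v_\e$ suitable multiples, depending on $x$ and $\e$, of two fixed bump functions of $t$ supported in $r/2<|t|<r$. In that region $v=|f_{0*}X|$ lies in a compact subinterval of $(0,1)$. So the properties of $v_\e$ persist if $\delta$ is small, and we now fix $\delta$.

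Define $\Theta_\e(x,t)=(x,\vartheta)$ by
$$
\int_0^\vartheta v(x,s)\,ds=\int_0^tv_\e(x,s)\,ds .
$$
This is a compactly supported diffeomorphism of $B$ that preserves the plaques and depends smoothly on $\e$. The immersions $f^\e=f'\circ\Theta_\e$ satisfy $|f^\e_*X|=v_\e$, and $f^0=\hat f$ on an open neighborhood $O'$ of $C$.

\medskip
\noindent\emph{Removing the defect near $C$.} Let $\rho$ vanish near $C$ and equal $1$ outside a compact subset of $O'$. As $\e\to0$, the forms
$$
w_\e=(1-\rho^2)(\alpha-\D(f^\e))
$$
tend to zero in $C^\infty$. By Propositions \ref{ift} and \ref{inv}, for small $\e>0$ we can change $f^\e$ inside $O'$ to an immersion $f_1$, as $C^\infty$-close to $f^0$ as we wish, with $\D(f_1)=\D(f^\e)+w_\e$. Then
$$
g\equiv\gamma_{f_1}+\rho^2h,\qquad h=g-\gamma_{f^\e},\qquad h(X,X)=1-v_\e^2>0 .
$$
As the component of $\Omega$ that contains $C$, take a small box with closure in the interior of $\{\rho=0\}$. Outside all the boxes $B$, put $f_1=f_0$, $\rho=1$ and $h=g-\gamma_{f_0}$.
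\end{proof}

The second lemma adds one term to the induced metric with no error along $\F$. We keep the set $\Omega$. A compact flow box $T=D\times[t_1,t_2]$ is said to \emph{end in} $\Omega$ if $D\times\{t_2\}\subset\Omega$.

\begin{lemma}\label{step}
Let $T$ be a compact flow box that ends in $\Omega$. Let $\varphi$ satisfy $X\varphi>0$ on $T$, and let $a$ have compact support $K$ in $\operatorname{int}T\setminus\overline\Omega$. Suppose that $f$ is an immersion, regular on $\overline\Omega$, such that
$$
G=\gamma_f+a^2d\varphi^2+h'\equiv g,
$$
where $h'$ is positive semidefinite. Then for large $\lambda$ there are diffeomorphisms $\Phi_\lambda$ supported in $T$, and deformations $\tilde f_\lambda$ of $f$ supported in a prescribed neighborhood of $T$, such that
$$
\gamma_{\tilde f_\lambda}+\Phi_\lambda^*h'\equiv g .
$$
Moreover, $\tilde f_\lambda$ is regular on $\overline\Omega$, $\tilde f_\lambda\to f$ uniformly and $\Phi_\lambda\to\mathrm{id}$ in $C^1$.
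\end{lemma}

\begin{proof}
Take $f_\lambda$ from Proposition \ref{corr} and put $G_\lambda=\gamma_{f_\lambda}+h'$, so that $G_\lambda=G$ outside $K$. Use $x$ and $y=\varphi$ as coordinates near $T$. The phase $\lambda y$ in (\ref{eq:corr}) is not affected by differentiation in $x$. Hence, in these coordinates,
\begin{equation}\label{eq:xder}
\p_x^\beta(G_\lambda-G)=O(\lambda^{-1})\quad\text{for every multi-index }\beta .
\end{equation}
Let $t\mapsto\Phi'_\lambda(x,t)$ be the geodesic of $G_\lambda$ that leaves the point $(x,t_1)$ of $T$ at time $t_1$ with velocity $X$. By Proposition \ref{geod}, the same construction for $G$ gives the identity map. We claim that
\begin{equation}\label{eq:conv}
\Phi'_\lambda\to\mathrm{id}\ \text{ in }C^1(T)\text{, and in }C^\infty\text{ on compact subsets of }T\setminus K .
\end{equation}

Since $dy(X)>0$, the covectors $p\cdot dx+q\,dy$ near $\alpha$ that have unit length for $G_\lambda$ form a graph $q=-H_\lambda(x,y,p)$. Here $H_\lambda$ is a smooth function of $p$ and of the coefficients of $G_\lambda$. The corresponding geodesics, parametrized by $y$, and their arc length $s$ satisfy
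\begin{equation}\label{eq:ham}
\frac{dx}{dy}=\p_pH_\lambda,\qquad\frac{dp}{dy}=-\p_xH_\lambda,\qquad
\frac{ds}{dy}=p\cdot\p_pH_\lambda-H_\lambda .
\end{equation}
No derivative of $G_\lambda$ with respect to $y$ appears. By (\ref{eq:xder}), the right-hand sides converge uniformly to those for $G$, together with all their derivatives in $(x,p)$. By Gronwall's inequality, for large $\lambda$ the solutions exist across $T$, and they converge uniformly together with all their derivatives with respect to the initial point. By (\ref{eq:ham}), the same holds for their first derivatives in $y$.

Near a point outside $K$ the system does not depend on $\lambda$, so differentiating it repeatedly gives convergence of all derivatives there. Since $ds/dy$ has a positive lower bound, we can change the parameter from $y$ to $s$, and (\ref{eq:conv}) follows.

By part (ii) of Proposition \ref{geod}, we have $\Phi_\lambda'^{\,*}G_\lambda\equiv g$. Also, $\Phi'_\lambda$ is the identity near the level $t=t_1$ and on every plaque that misses $K$. Choose $\delta>0$ so that $C=D\times[t_2-\delta,t_2]$ lies in $\Omega$. In the coordinates $(x,t)$ put
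$$
\Phi_\lambda=\mathrm{id}+\chi(t)(\Phi'_\lambda-\mathrm{id}),
$$
where $\chi=1$ for $t\leq t_2-\delta$ and $\chi=0$ near $t_2$. For large $\lambda$, this extends by the identity to a diffeomorphism of $M$ that is isotopic to the identity. The form
$$
w_\lambda=\alpha-(\Phi_\lambda^*G_\lambda)(X,\cdot)
$$
is supported in $C$. Since $K$ misses $\overline\Omega$, it follows from (\ref{eq:conv}) that $w_\lambda\to0$ in $C^\infty$ and that $f_\lambda\circ\Phi_\lambda\to f$ in $C^\infty$ near $\overline\Omega$.

By Propositions \ref{ift} and \ref{inv}, we can change $f_\lambda\circ\Phi_\lambda$ on a compact neighborhood $C'\subset\Omega$ of $C$ to a map $\tilde f_\lambda$ with
$$
\D(\tilde f_\lambda)=\D(f_\lambda\circ\Phi_\lambda)+w_\lambda .
$$
This is the required equation. As $\tilde f_\lambda\to f$ in $C^\infty$ near $\overline\Omega$, regularity is preserved for large $\lambda$.

It remains to see that $\tilde f_\lambda$ is a deformation of $f$, as $f_\lambda\circ\Phi_\lambda$ is. The two maps agree outside $C'$, and both converge to $f$ in $C^1$ on a compact neighborhood $C''$ of $C'$. Hence they are regularly homotopic. If $f$ is a proper embedding, then $\tilde f_\lambda$ is injective on $C''$ and on $M\setminus C'$. The images of $C'$ and $M\setminus C''$ are disjoint by uniform convergence, so $\tilde f_\lambda$ is injective.
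\end{proof}

\noindent\emph{Proof of Theorem \ref{main}:}
Apply Lemma \ref{start}, and let $p\in K_i\cap\operatorname{supp}\rho$. Then $p\notin\overline\Omega$, and the plaque of $V_i$ through $p$ meets $\Omega$. After reversing $X$ if necessary, we find a compact flow box $T\subset V_i$ that ends in $\Omega$, and an open neighborhood $U$ of $p$ with $\overline U\subset\operatorname{int}T\setminus\overline\Omega$.

At $p$, write $h(X,\cdot)=h(X,X)(dt+\beta\cdot dx)$. Let $\beta_1,\dots,\beta_n$ be the vertices of a simplex in $\R^d$ with barycenter $\beta$. The functions $\varphi_j=t+\beta_j\cdot x$ satisfy $X\varphi_j=1$ on $T$, and their differentials form a basis. After shrinking $U$, we have $h(X,\cdot)=\sum_jc_j\,d\varphi_j$ on $U$ with smooth $c_j>0$. That is, $h\equiv\sum_jc_j\,d\varphi_j^2$. Extend the $\varphi_j$ from $T$ to $M$ in any way.

Cover each compact set $K_i\cap\operatorname{supp}\rho$ by finitely many such sets $U$. Take functions with compact supports in these sets whose squares add up to $1$ on $\operatorname{supp}\rho$. After renumbering, we obtain
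\begin{equation}\label{eq:ind}
g\equiv\gamma_{f_j}+\sum_{k\geq j}a_k^2\,d\varphi_k^2
\end{equation}
for $j=1$. Here the compact flow boxes $T_k$ form a locally finite family and end in $\Omega$. The open sets $U_k$ satisfy $\overline U_k\subset\operatorname{int}T_k\setminus\overline\Omega$, and
\begin{equation}\label{eq:open}
\operatorname{supp}a_k\subset U_k,\qquad X\varphi_k>0\ \text{ on }T_k .
\end{equation}

Suppose that (\ref{eq:ind}) holds for some $j$, that (\ref{eq:open}) holds for $k\geq j$, and that $f_j$ is regular on $\overline\Omega$. Apply Lemma \ref{step} to the term with $k=j$, making all changes inside the box $V_i$ in which $T_j$ was chosen. Put $f_{j+1}=\tilde f_\lambda$ and, for $k>j$, replace $a_k$ and $\varphi_k$ by their compositions with $\Phi_\lambda$. Then (\ref{eq:ind}) holds for $j+1$. Only finitely many $T_k$ meet $T_j$, and $\Phi_\lambda\to\mathrm{id}$ in $C^1$, so (\ref{eq:open}) persists for large $\lambda$. We can also keep $f_{j+1}$ as uniformly close to $f_j$ as we wish.

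Each compact set is affected by only finitely many steps. Hence the sequence $f_j$ is locally eventually constant, and its limit $f$ is a smooth immersion with $\gamma_f\equiv g$ that lies in the prescribed neighborhood. The regular homotopies have locally finite supports, so they can be concatenated. If $f_0$ is a proper embedding, then every $f_j$ is injective, and therefore so is $f$. Finally, $f$ is then proper if the neighborhood is small enough.\qed

\begin{corollary}\label{cor}
Let $f_0\colon M^n\to W^{n+1}$, $n\geq2$, be a compact hypersurface of a Riemannian manifold. In each of the following statements, $f$ can be taken regularly homotopic and arbitrarily $C^0$-close to $f_0$, and embedded if $f_0$ is.
\begin{itemize}
\item[(i)] A one-dimensional foliation of $M^n$ consists of geodesics of some hypersurface $f\colon M^n\to W^{n+1}$ if and only if it is geodesible.
\item[(ii)] For every contact form on $M^n$ there is a hypersurface $f$ on which the Reeb orbits are geodesics orthogonal to the contact distribution.
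\item[(iii)] If $M^n$ is orientable and $n$ is odd, then there is a hypersurface $f$ foliated by geodesics.
\end{itemize}
\end{corollary}

\begin{proof}
If the leaves are geodesics of $g$, then they are geodesics of every constant multiple of $g$. For a large multiple, $f_0$ satisfies the hypothesis of Theorem \ref{main}. This proves sufficiency in (i), and necessity is clear.

For (ii), choose $g$ so that the Reeb field has unit length and is orthogonal to the contact distribution. Its dual form is then the contact form, which is invariant under the flow, so the orbits are geodesics. Now argue as before.

For (iii), use that every closed orientable manifold of odd dimension has a geodesible vector field \cite{hw}.
\end{proof}

\begin{remarks}
(1) A closed orientable three-manifold is parallelizable, so it immerses in $\R^4$. Hence every Reeb flow on it is a geodesic foliation of a hypersurface of $\R^4$. Likewise, every orientation preserving diffeomorphism of the circle is the return map of a geodesic foliation on an embedded torus in $\R^3$. The cylinders over these tori are surfacelike examples in the sense of \cite{drt}, with complete leaves and arbitrary return map.

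\smallskip
\noindent(2) The hypothesis on $f_0$ is necessary up to equality, because a uniform limit of solutions satisfies $|f_{0*}X|\leq1$.

\smallskip
\noindent(3) Theorem \ref{main} fails for leaves of every dimension $k\geq2$. Take a flat torus $T^n$ with a linear foliation of dimension $k$. It has strictly short embeddings in $\R^{n+1}$. A solution would have flat totally geodesic leaves, whereas a compact Euclidean hypersurface has a point where all sectional curvatures are positive.
\end{remarks}

\section{The case of hyperbolic space}

We now decide which of the hypersurfaces of $\mathbb H^{n+1}$, $n\geq3$, found in \cite{dt} have complete leaves. The leaves of a partial tube are isometric to its fiber, so only the hypersurfaces given by surfaces of type $D$ have to be considered. The notation of this section is independent of the preceding ones.

Let $h\colon L^2\to\mathbb S_1^{n+1}\subset\mathbb L^{n+2}$ be a spacelike surface of type $D$ in de Sitter space. This means that there are linearly independent, nowhere orthogonal vector fields $Y$ and $Z$ with
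$$
|Y|=1,\qquad\nabla_ZY=0,\qquad\II(Y,Z)=0 .
$$
We normalize $Z$ so that its component $X$ orthogonal to $Y$ has unit length. Let $\Lambda$ be the bundle of normal vectors $w$ of $h$ that belong to $\mathbb H^{n+1}$. Its fibers are copies of $\mathbb H^{n-2}$. The Gauss parametrization $\psi(y,w)=w$ is an immersion on the open set $V\subset\Lambda$ where the shape operator $A_w$ is invertible. By \cite[Section~4]{dt}, the distribution orthogonal to $h_*Y$ is totally geodesic on $V$. Since $A_wZ$ is orthogonal to $Y$, its leaves are the components of the preimages in $V$ of the integral curves of $Z$.

\begin{theorem}\label{hyp}
Let $M$ be an open subset of $V$ that projects onto $L^2$. All leaves of $M$ are complete if and only if the following conditions hold:
\begin{itemize}
\item[(i)] the vectors $\II(Y,Y)$ and $\II(Z,Z)$ are nowhere zero and nowhere spacelike, and $M=\Lambda$;
\item[(ii)] along each maximal integral curve $c(u)$ of $Z$, the integral
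$$
\int|\ip{\II(Z,Z)}{w}|\,du
$$
diverges at both ends for one, and hence for every, parallel section $w$ of $\Lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
The bilinear form of $A_w$ is diagonal in the basis $Y,Z$. So $A_w$ is invertible exactly when $w$ is orthogonal to neither $\II(Y,Y)$ nor $\II(Z,Z)$. A vector is orthogonal to no timelike vector exactly when it is nonzero and not spacelike. Thus the first part of (i) is equivalent to $V=\Lambda$.

Geodesics of a fiber of $\Lambda$ are mapped by $\psi$ to geodesics of $\mathbb H^{n+1}$. Within $M$ they are therefore geodesics of the leaves. If the leaves are complete, it follows that $M$ contains every fiber that it meets. Hence $M=V=\Lambda$, and (i) is necessary.

Assume (i), and trivialize $\Lambda$ along $c\colon I\to L^2$ by parallel transport. Put $a(u)=\II(Z,Z)$. We have $A_wZ=\ip{a}{w}X$. Thus the leaf over $c$ is isometrically covered by $I\times\mathbb H^{n-2}$ with the metric
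$$
\ip{a(u)}{w}^2du^2+|dw|^2 .
$$
If this metric is complete, then every curve $w=\text{const}$ has infinite length at both ends, which is (ii).

Conversely, suppose that the integral diverges at both ends for some $w_0$. As $a(u)$ is not spacelike,
$$
|\ip{a(u)}{w}|\geq e^{-\operatorname{dist}(w,w_0)}|\ip{a(u)}{w_0}| .
$$
Along a curve of finite length, $w$ stays bounded, and so $\int|\ip{a(u)}{w_0}|\,|du|$ is finite. Hence $u$ stays in a compact subinterval of $I$, and the metric is complete.
\end{proof}

\begin{remark}
These conditions can be met for every $n\geq4$. In $\mathbb L^2\times\mathbb C^2\subset\mathbb L^{n+2}$, with the first coordinate timelike, let
$$
h(u,v)=\big(\cosh(u-v),\ \sinh(u-v),\ e^{i(u+v)},\ e^{i(2u+v/2)}\big).
$$
Then $\ip hh=1$ and $h_{uv}=-h$, and the induced metric is $6\,du^2+2\,du\,dv+\frac94\,dv^2$. So $h$ is of type $D$, with $Z$ and $Y$ constant multiples of $\p_u$ and $\p_v$. It lies in no affine hyperplane of $\mathbb L^2\times\mathbb C^2$, hence in no umbilical submanifold of dimension three. The vectors $\II(\p_u,\p_u)=h_{uu}+6h$ and $\II(\p_v,\p_v)=h_{vv}+\frac94h$ have squared lengths $-20$ and $-5$. Thus $V=\Lambda$, the integrand in (ii) has a positive lower bound, and all leaves are complete.
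\end{remark}

\begin{thebibliography}{99}

\bibitem{bw} R. Bowen and P. Walters, \emph{Expansive one-parameter flows}, J. Differential Equations \textbf{12} (1972), 180--193.

\bibitem{drt} M. Dajczer, V. Rovenski and R. Tojeiro, \emph{Euclidean hypersurfaces with a totally geodesic foliation of codimension one}, arXiv:1306.4570.

\bibitem{dt} M. Dajczer and R. Tojeiro, \emph{Hypersurfaces of space forms carrying a totally geodesic foliation}, arXiv:1804.01179.

\bibitem{ddl} G. D'Ambra, R. De Leo and A. Loi, \emph{Partially isometric immersions and free maps}, arXiv:1007.3024.

\bibitem{da} M. Datta, \emph{Partial isometries of a sub-Riemannian manifold}, arXiv:1009.5221.

\bibitem{gl} H. Gluck, \emph{Dynamical behavior of geodesic fields}, in: Global theory of dynamical systems, Lecture Notes in Math. \textbf{819}, Springer, 1980, 190--215.

\bibitem{gr} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

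\bibitem{hw} B. Hajduk and R. Walczak, \emph{On vector fields having properties of Reeb fields}, Topol. Methods Nonlinear Anal. \textbf{41} (2013), 401--408.

\bibitem{ku} N. Kuiper, \emph{On $C^1$-isometric imbeddings I, II}, Indag. Math. \textbf{17} (1955), 545--556 and 683--689.

\bibitem{n1} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

\bibitem{n2} J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. \textbf{63} (1956), 20--63.

\bibitem{oa} OpenAI, \emph{Smooth isometric immersions of closed surfaces into Euclidean four-space}, preprint, 2026, github.com/openai/math.

\bibitem{sm} L. Silverman and H. Meadows, \emph{Controllability and observability in time-variable linear systems}, SIAM J. Control \textbf{5} (1967), 64--73.

\bibitem{su} D. Sullivan, \emph{A foliation of geodesics is characterized by having no ``tangent homologies''}, J. Pure Appl. Algebra \textbf{13} (1978), 101--104.

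\end{thebibliography}

\end{document}
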